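\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{brody}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }
\title{On Duval's version of Brody's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ahlfors current, entire curve, Poincar\'e metric}
\subjclass[2020]{32Q45, 32U40}

\begin{document}

\begin{abstract}
Duval proved that an Ahlfors current charging a compact set gives rise to an
entire curve which meets that set in positive area. We give a short proof based
on the Poincar\'e metric of a punctured disc. It needs neither Gromov
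compactness nor the combinatorics of discs and annuli.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact Hermitian manifold and $D$ is the unit disc. The
usual way of finding an \emph{entire curve} in $X$, that is, a non-constant
holomorphic map $\C\to X$, is Brody's lemma.

\begin{brody}[\cite{Br}]
If $h_n:D\to X$ are holomorphic and $\|h_n'(0)\|\to\infty$, there are affine
maps $r_n$ of $\C$ such that a subsequence of $h_n\circ r_n$ converges,
uniformly on compact subsets of $\C$, to an entire curve.
\end{brody}

The lemma does not say where the curve lies. Duval showed that one can locate it
by following the area instead of the derivative. Let us call \emph{holomorphic
disc} a non-constant smooth map $f:\overline D\to X$ which is holomorphic in
$D$. Its area is $a=\int_D\|f'\|^2$ and its boundary length is
$l=\int_{\partial D}\|f'\|$.

\begin{definition}
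An \emph{Ahlfors current} is a limit $T=\lim (f_n)_*[D]/a_n$, where the $f_n$
are holomorphic discs with $l_n=o(a_n)$. Its mass measure is the weak limit of
the probability measures $(f_n)_*(\|f_n'\|^2\,dx\,dy)/a_n$. The current
\emph{charges} the sets of positive mass.
\end{definition}

The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Duval \cite{Du}]
For every compact set $K\subset X$ charged by an Ahlfors current $T$, there is
an entire curve $g:\C\to X$ with
\[
\int_{g^{-1}(K)}\|g'\|^2>0 .
\]
It can be chosen with values in the support of $T$.
\end{theorem}

The only earlier proof we know is the original one (see also \cite{Pa} and the
sketch in \cite{Du2}). It finds many disjoint discs in $D$ by Besicovitch's
lemma and tries to double them indefinitely. When this fails, it arranges them
in a tree, extracts chains of annuli and doubles those instead. Both cases rest
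on Gromov's compactness theorem and on variants of it with boundary.

We proceed as follows. We remove from $D$ a set $P_n$ of $O(a_n)$ points, so
that $f_n$ becomes uniformly Lipschitz for the Poincar\'e metric of
$D\setminus P_n$. Then we magnify a single square of $D\setminus P_n$, chosen by
averaging. A length--area inequality shows that $\partial D$ recedes to
infinity. By Ascoli's theorem, the magnified maps converge outside the limit $Q$
of the punctures. The Gauss--Bonnet formula, applied to random subsets of $P_n$,
shows that $Q$ has at most one accumulation point. The other points of $Q$ are
removable, so the limit is defined on $\C$ or on $\C^*$. Bubbles never have to
be analysed, and it does not matter whether $a_n$ is bounded. Apart from Brody's
lemma, we use only textbook facts.

\medskip

Two consequences are drawn in \cite{Du}. One is that an analytic set charged by
$T$ contains an entire curve; this follows from the theorem by analytic
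continuation. The other, for which see also \cite{Kl}, is a linear isoperimetric
inequality.

\begin{corollary}
If $X$ contains no entire curve, the ratio $a/l$ is bounded over all holomorphic
discs in $X$.
\end{corollary}

Here it comes with an explicit constant. By Brody's lemma there is $R$ such that
all holomorphic discs satisfy $\|f'(z)\|\le 2R/(1-|z|^2)$. Lemma \ref{boundary}
below, with $\eps=1/(2R^2)$, gives $a\le 4Re^{2\kappa R^2}l$, where $\kappa$ is
a curvature bound for $X$.

\medskip

Several ideas are borrowed. From \cite{Du} we keep the principle that a quantity
of total size $O(a_n)$ is bounded on a typical germ, and the use of $\C^*$.
Lemma \ref{boundary} adds a curvature term to the level set argument of Nicola
and Tilli \cite{NT}, in the hyperbolic form due to Kulikov \cite{Ku}. Puncturing
a curve to make it Lipschitz for its Poincar\'e metric goes back to Gromov's
proof of compactness \cite{Gr}. Induced and hyperbolic areas are also compared
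on average by Cattalani \cite{Ca}, in order to construct Ahlfors currents.
Finally, Benjamini and Schramm \cite[Lemma 2.3]{BS} discovered that a large
finite subset of the plane, seen from a typical one of its points, accumulates
at one point at most. We do not use their lemma. We obtain the statement we need
from Gauss--Bonnet, by random sampling in the manner of Clarkson and Shor
\cite{CS}.

Our argument uses holomorphic coordinates on $X$. We make no claim about the
extensions to pseudoholomorphic or harmonic maps mentioned in passing in
\cite{Du}.

\section{Preliminaries}

A plane domain omitting at least two points has a Poincar\'e metric, of
curvature $-1$. Its density at $z$ is $2/|\varphi'(0)|$, where $\varphi$ is a
universal covering of the domain by $D$ with $\varphi(0)=z$. By Schwarz's lemma,
the density decreases when the domain grows. We write $\rho=2/(1-|z|^2)$ for the
density of $D$. For a finite set $P\subset D$, we write $\rho_P$ for that of
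$D\setminus P$, and $\delta_P$ for the Euclidean distance to $P\cup\partial D$.
Thus
\[
\Delta\log\rho_P=\rho_P^2,\qquad \rho\le\rho_P\le 2/\delta_P .
\]

In this section $f$ is a holomorphic disc of area $a$ and boundary length $l$,
and $\lambda=\|f'\|$. Curvature decreases in holomorphic subbundles
\cite[Chapter 0, \S5]{GH}, so the Gaussian curvature of a holomorphic curve in
$X$ is at most a constant $\kappa>0$ depending only on $X$. In other words,
$\Delta\log\lambda\ge-\kappa\lambda^2$ wherever $\lambda>0$.

\medskip

The first lemma will keep us away from $\partial D$.

\begin{lemma}\label{boundary}
For all $R,\eps>0$,
\[
\int_{\{\lambda\le R\rho\}}\lambda^2\ \le\ \eps R^2a+2Re^{\kappa/\eps}\,l .
\]
\end{lemma}

\begin{proof}
Put $u=\log(\lambda/\rho)$ and $V(t)=\int_{\{u>t\}}\rho^2$. The sets
$\{u\ge t\}$ are compact in $D$ and avoid the zeros of $\lambda$. In polar
coordinates the hyperbolic area form is
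$d\rho\wedge d\theta=d(r^2\rho\,d\theta)$. If $t$ is a regular value of $u$,
the formulas of Stokes and Green and the coarea formula give
\[
V\le\int_{\{u=t\}}\rho,\qquad
\int_{\{u=t\}}|\nabla u|=-\int_{\{u>t\}}\Delta u\le V+\kappa a,\qquad
\int_{\{u=t\}}\frac{\rho^2}{|\nabla u|}=-V' .
\]
Hence $V^2\le -V'\,(V+\kappa a)$ by Cauchy--Schwarz. By Sard's theorem, the
non-increasing function $\log V-\kappa a/V$ therefore has derivative at most
$-1$ for almost every $t<\max u$. It follows that
\[
e^tV(t)\,e^{-\kappa a/V(t)}\le e^sV(s)\qquad(s<t<\max u).
\]
In the coordinates $(y,\theta)$ with $y=e^s\rho$, the right-hand side is the
Lebesgue measure of the set $\{2e^s<y<\lambda(re^{i\theta})\}$, where
$r^2=1-2e^s/y$. By dominated convergence it tends to $l$ as $s\to-\infty$. So
for every $t$ we have $V(t)\le\eps a$ or $V(t)\le e^{\kappa/\eps-t}\,l$.
Consequently
\[
\int_D\min(\lambda,R\rho)^2=\int_{-\infty}^{\log R}2e^{2t}V(t)\,dt
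\le \eps R^2a+2Re^{\kappa/\eps}\,l. \qedhere
\]
\end{proof}

The second lemma provides the punctures. It takes the place of Gromov
compactness.

\begin{lemma}\label{punctures}
There is a constant $M$, depending only on $X$, and a set $P\subset D$ of at
most $Ma$ points such that
\begin{equation}\label{lip}
\lambda\ \le\ M\delta_P\,\rho_P^2\ \le\ 4M/\delta_P
\qquad\text{on }D\setminus P .
\end{equation}
These inequalities remain true if finitely many points are added to $P$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many charts, each relatively compact in a larger one. Let
$\pi_1,\dots,\pi_N$ be all their coordinate functions, each considered on its
own chart. For $\eps>0$ and $w\in\C$, define the \emph{grid}
\[
H(\eps,w)=\bigcup_j\pi_j^{-1}\big(w+\eps\Z[i]\big)\subset X .
\]
Grids have the following two properties.

\smallskip
(a) \emph{Given $\eps$ and a Borel set $B\subset D$, there is $w$ such that
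$B\cap f^{-1}(H(\eps,w))$ has at most $C\eps^{-2}\int_B\lambda^2$ points, where
$C$ depends only on $X$.} Indeed, by change of variables, the integral of this
number of points over $w\in[0,\eps)^2$ is at most
$\sum_j\int_B|(\pi_j\circ f)'|^2\le C\int_B\lambda^2$, each term being
integrated where it is defined.

\smallskip
(b) \emph{If holomorphic maps $h_n$ from a disc to $X$ converge uniformly to a
non-constant map $h$, and $\eps_n\to0$, then the image of $h_n$ meets every grid
$H(\eps_n,w)$ for large $n$.} Indeed, some $\pi_j\circ h$ is defined and
non-constant on a smaller disc. By Rouch\'e's theorem, the image of
$\pi_j\circ h_n$ contains a fixed disc for large $n$.

\smallskip
There is therefore $\eps>0$ such that every holomorphic map $h:D\to X$ avoiding
some $H(\eps,w)$ satisfies $\|h'(0)\|\le1/\eps$. Otherwise Brody's lemma,
applied to counterexamples for $\eps=1/n$, would contradict (b). Fix this
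$\eps$, and take the $w$ given by (a) for $B=D$. Then $f^{-1}(H(\eps,w))$ has at
most $C\eps^{-2}a$ points. Let $P$ be this set or any larger finite subset of
$D$.

Let $z\in D\setminus P$, and let $\varphi:D\to D\setminus P$ be a universal
covering with $\varphi(0)=z$. The map $h=f\circ\varphi$ avoids the grid.
Composing it with automorphisms of $D$, we get $\|h'\|\le\rho/(2\eps)$. So $h$
sends a disc of fixed radius about $0$ into one chart, and there Cauchy's
estimates bound $h''$ on the disc of half that radius. Hence, for a constant
$c>0$ depending only on $X$, we have $|h'-h'(0)|\le|h'(0)|/2$ in this chart on
the disc of radius $c\|h'(0)\|$. On that disc $h$ is injective, and so is
$\varphi$. Koebe's one-quarter theorem now gives
\[
\delta_P(z)\ \ge\ \tfrac14\,c\,\|h'(0)\|\,|\varphi'(0)|
=\tfrac14\,c\,\lambda(z)\,|\varphi'(0)|^2=c\,\lambda(z)/\rho_P(z)^2 .
\]
We take $M=\max(C\eps^{-2},1/c)$. The second inequality in \eqref{lip} follows
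from $\rho_P\le2/\delta_P$.
\end{proof}

The third lemma is a form of the Gauss--Bonnet formula: a puncture adds at most
$2\pi$ to the hyperbolic area.

\begin{lemma}\label{gb}
For every finite set $P\subset D$, we have
$\int_D(\rho_P^2-\rho^2)\le2\pi\,\#P$.
\end{lemma}

\begin{proof}
The function $v=\log(\rho_P/\rho)$ is non-negative. It tends to $0$ at
$\partial D$, as one sees by comparing $D\setminus P$ with discs of a fixed
small radius tangent to $\partial D$. So its mean $m(r)$ on the circle $|z|=r$
satisfies $m'(r)\le0$ for values of $r$ arbitrarily close to $1$.

The function $v+\sum_{p\in P}\log|z-p|$ has Laplacian $\rho_P^2-\rho^2\ge0$
outside $P$ and is bounded above near $P$. It therefore extends to a subharmonic
function on $D$. For $r$ close to $1$ its mean on $|z|=r$ is $m(r)+\#P\log r$,
so its Laplacian has mass $2\pi(rm'(r)+\#P)$ in $|z|<r$. We conclude by letting
$r$ tend to $1$ through the above values.
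\end{proof}

\section{Proof of the theorem, choice of the germs}

Let $f_n$ be holomorphic discs defining $T$, and let $4\eta>0$ be the mass of
$K$. Put $\lambda_n=\|f_n'\|$ and $\mu_n=\lambda_n^2\,dx\,dy$, so that
$\mu_n(D)=a_n$. For fixed $j$ and large $n$ we have
\begin{equation}\label{extract}
\mu_n\{\dist(f_n,K)<1/j\}\ge3\eta a_n,\qquad
\mu_n\{\lambda_n\le j\rho\}\le\eta a_n .
\end{equation}
The first inequality comes from weak convergence, the second from Lemma
\ref{boundary} and $l_n=o(a_n)$. Passing to a subsequence, we assume that both
hold with $j=n$. Let $P_n$ be the set given by Lemma \ref{punctures} for $f_n$,
and put $\delta_n=\delta_{P_n}$.

\step{Thinning the punctures}
For $k\ge0$, let $P_n^k$ be the random subset of $P_n$ in which each point is
kept, independently of the others, with probability $4^{-k}$. In particular
$P_n^0=P_n$. Writing $\mathbf E$ for the expectation, we define on
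$D\setminus P_n$ the function
\[
\sigma_n=\sum_{k\ge0}2^k\,\mathbf E\big(\rho_{P_n^k}^2-\rho^2\big).
\]
Its terms are non-negative. A bound on $\sigma_n$ at a point says that the
punctures are hardly felt there once most of them have been discarded. By Lemma
\ref{gb},
\[
\int_D\sigma_n\le\sum_{k\ge0}2^k\cdot2\pi\,4^{-k}\,\#P_n\le4\pi Ma_n .
\]
With $A=4\pi M/\eta$, it follows that
$\mu_n\{\sigma_n>A\lambda_n^2\}\le\eta a_n$.

\step{Good points}
Let $G_n$ be the set of points of $D\setminus P_n$ at which
\[
\dist(f_n,K)<1/n,\qquad \lambda_n>n\rho,\qquad \sigma_n\le A\lambda_n^2 .
\]
The three estimates above give $\mu_n(G_n)\ge\eta a_n$. On $G_n$ we have
$\rho_{P_n}^2\le\sigma_n+\rho^2\le(A+1)\lambda_n^2$. Inserting this in
\eqref{lip}, we obtain
\[
\frac1{M(A+1)}\le\delta_n\lambda_n\le4M\qquad\text{on }G_n .
\]

\step{A good square}
Take a Whitney decomposition of $D\setminus P_n$ \cite[Chapter VI, \S1]{St}. It
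writes this open set as a countable union of closed squares with disjoint
interiors, such that $s\le\delta_n\le5s$ on a square of diameter $s$. Since
$\mu_n(G_n)\ge\eta\mu_n(D)$, one of the squares, $S_n$, satisfies
\begin{equation}\label{density}
\mu_n(G_n\cap S_n)\ge\eta\,\mu_n(S_n)>0 .
\end{equation}
Let $s_n$ be its diameter, and pick $z_n\in G_n\cap S_n$. Then
\begin{equation}\label{point}
\frac1{5M(A+1)}\le s_n\lambda_n(z_n)\le4M,\qquad
s_n\rho(z_n)\le\frac{4M}n,\qquad
s_n^2\sigma_n(z_n)\le16AM^2 .
\end{equation}

\section{Proof of the theorem, passage to the limit}

Fix a closed square $S$ of diameter $1$, and let $r_n$ be a complex affine map
sending $S$ onto $S_n$. Put
\[
g_n=f_n\circ r_n,\qquad D_n=r_n^{-1}(D),\qquad Q_n=r_n^{-1}(P_n).
\]
Since $\rho(z)\ge1/(1-|z|)$, \eqref{point} gives $(1-|z_n|)/s_n\to\infty$. So
every compact subset of $\C$ lies in $D_n$ for large $n$. After extraction,
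$Q_n\cup\{\infty\}$ converges in the Hausdorff topology of the Riemann sphere to
$Q\cup\{\infty\}$, where $Q\subset\C$ is closed. Like the $Q_n$, the set $Q$ is
at distance at least $1$ from $S$.

The inequalities \eqref{lip} are invariant under rescaling. In particular,
\[
\|g_n'\|\le4M/\dist(\,\cdot\,,Q_n\cup\partial D_n).
\]
By Ascoli's theorem we may assume that $g_n$ converges locally uniformly on
$\C\setminus Q$, and hence with its derivatives, to a holomorphic map $g$.

\step{The limit meets $K$}
By the first inequality in \eqref{point}, $g$ is not constant on $S$. Let
$\eps>0$. For large $n$, the set $S\cap\{\dist(g,K)\le\eps\}$ contains
$r_n^{-1}(G_n\cap S_n)$. By \eqref{density}, it carries at least the proportion
$\eta$ of $\int_S\|g_n'\|^2$. Letting $n\to\infty$ and then $\eps\to0$, we get
\begin{equation}\label{area}
\int_{S\cap g^{-1}(K)}\|g'\|^2\ \ge\ \eta\int_S\|g'\|^2\ >\ 0 .
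\end{equation}

\step{The set $Q$ has at most one accumulation point in $\C$}
Suppose it has two. Surround them by closed discs $d$ and $d'$, disjoint from
each other and from $S$. The numbers of points of $Q_n$ in $d$ and in $d'$ both
tend to infinity. By compactness there is $b>0$ such that the Poincar\'e density
of $\C\setminus\{q,q'\}$ is at least $b$ on $S$, for all $q\in d$ and
$q'\in d'$.

Fix $k$. With probability tending to $1$ as $n\to\infty$, the set
$r_n^{-1}(P_n^k)$ meets both $d$ and $d'$. When it does, Schwarz's lemma gives
$s_n\rho_{P_n^k}(z_n)\ge b$. Since $s_n\rho(z_n)\to0$, we deduce that
\[
\liminf_{n\to\infty}\ s_n^2\sigma_n(z_n)\ \ge\ 2^kb^2 .
\]
For large $k$ this contradicts \eqref{point}.

\step{The isolated points of $Q$ are removable}
Suppose that $q$ is the only point of $Q$ in the disc $|z-q|\le\tau$. Each
annulus $\tau'<|z-q|<\tau$ with $\tau'>0$ lies in $D_n\setminus Q_n$ for large
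$n$, and $\dist(z,Q_n)\le|z-q|+o(1)$. By \eqref{lip} and Schwarz's lemma,
$\|g'(z)\|$ is thus at most $M|z-q|$ times the square of the Poincar\'e density
of the annulus. As $\tau'\to0$, this density tends to that of the punctured
disc, and we obtain
\[
\|g'(z)\|\le\frac{M}{r\log^2(\tau/r)}\qquad\text{for }0<r=|z-q|<\tau .
\]
Integrating along radii and circles, we see that the diameter of
$g(\{0<|z-q|\le r\})$ tends to $0$ with $r$. So $g$ extends continuously to $q$,
and then holomorphically by Riemann's theorem.

\step{End of the argument}
The map $g$ now extends holomorphically to $\C$, or to $\C\setminus\{p\}$ for
some point $p$. By \eqref{area}, either $g$ or $z\mapsto g(p+e^z)$ is an entire
curve meeting $K$ in positive area.

To place the curve in the support $Y$ of $T$, we use a few more punctures. Let
$B_n=\{\dist(f_n,Y)\ge1/n\}$. The closed sets $\{\dist(\,\cdot\,,Y)\ge1/j\}$
have no mass, so in the extraction following \eqref{extract} we may also require
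$\mu_n(B_n)\le a_n/n^2$. By property (a) of grids, there is $w_n$ such that
$B_n\cap f_n^{-1}(H(1/n,w_n))$ has at most $Ca_n$ points. We add these to $P_n$
from the start, as Lemma \ref{punctures} allows, and replace $M$ by $M+C$.

Suppose that $g$ takes a value outside $Y$. Since $Q$ is closed and countable,
there is a closed disc $d\subset\C\setminus Q$ with $g(d)\cap Y=\emptyset$, and
$g$ is not constant on $d$. For large $n$ we have $r_n(d)\subset B_n$, and
$g_n(d)$ meets $H(1/n,w_n)$ by property (b). Thus $d$ meets $Q_n$ for all large
$n$, and therefore meets $Q$. This contradiction completes the proof. \qed

\step{Remark}
As in \cite{Du}, the theorem remains true when $T$ is defined by finite unions
of holomorphic discs, of total area $a_n$ and total boundary length
$l_n=o(a_n)$. The bounds in the three lemmas are linear in $a$, $l$ and $\#P$,
so they can be summed over the discs. The square $S_n$ lies in one of the discs,
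and the rest is unchanged.

\begin{thebibliography}{99}

\bibitem{BS} I. Benjamini and O. Schramm, \emph{Recurrence of distributional
limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), no.~23.

\bibitem{Br} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer.
Math. Soc. \textbf{235} (1978), 213--219.

\bibitem{Ca} S. Cattalani, \emph{Ahlfors currents and symplectic
non-hyperbolicity}, arXiv:2504.10790.

\bibitem{CS} K. Clarkson and P. Shor, \emph{Applications of random sampling in
computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem{Du} J. Duval, \emph{Sur le lemme de Brody}, Invent. Math. \textbf{173}
(2008), 305--314.

\bibitem{Du2} J. Duval, \emph{Around Brody lemma}, in Hyperbolicity properties
of algebraic varieties, Panor. Synth\`eses \textbf{56}, Soc. Math. France, 2021,
1--12.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic
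geometry}, Wiley, New York, 1978.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Kl} B. Kleiner, \emph{Hyperbolicity using minimal surfaces}, preprint,
cited in \cite{Du}.

\bibitem{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing kernels},
Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{NT} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the
short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{Pa} M. P\u{a}un, \emph{Courants d'Ahlfors et localisation des courbes
enti\`eres [d'apr\`es Julien Duval]}, S\'eminaire Bourbaki, exp.~991,
Ast\'erisque \textbf{326} (2009), 281--297.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
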